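\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\epsilon}
\newcommand{\pv}{\mathsf q}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The lifetime of trapped Rossby waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study for all times the linear rotating shallow water system in which Cheverry, Gallagher, Paul and Saint-Raymond found trapped Rossby waves. For any smooth Coriolis parameter $b/\e$, we show that untrapped waves leave and never return, up to an error $O(\e^\infty)$ which is uniform in time. We then estimate how long trapping lasts. For $b=\sin$, the local $L^2$ norm at time $t/\e$ is at most $C(1+\e t)^{-1/2}+O(\e^\infty)$ for all $t\ge0$, and this is optimal.
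\end{abstract}

\maketitle

\section{Introduction and results}

Small perturbations of a thin, rapidly rotating layer of fluid obey the linearized Saint-Venant equations
\begin{equation}\label{syst}
\e\partial_tU+iHU=0,\qquad
H=\begin{pmatrix}0&\e D_1&\e D_2\\ \e D_1&0&ib(x_2)\\ \e D_2&-ib(x_2)&0\end{pmatrix},\qquad
U=\begin{pmatrix}\rho\\u_1\\u_2\end{pmatrix}.
\end{equation}
Here $\rho$ is the height, $u$ the velocity, $D_j=-i\partial_{x_j}$, $x\in\R\times\T$ with $\T=\R/2\pi\mathbb Z$, and $b$ is a smooth real function. Solutions split into fast Poincar\'e waves and slow Rossby waves. The motion of the latter is seen on $U(t/\e)=e^{-itH/\e^2}U^0$.

Cheverry, Gallagher, Paul and Saint-Raymond \cite{CGPS1} found that the Rossby waves carried by a certain hypersurface $\Lambda$ of phase space are trapped, while the other waves leave every compact set up to $O(\e^\infty)$. They extended this to zonal currents in \cite{CGPS2}, and the dispersion of Poincar\'e waves was extended to non-zonal currents in \cite{GPS}. In all these statements $t$ is fixed as $\e\to0$. They do not say whether a wave which has left can come back, for instance by tunnelling to a ray drifting the other way, nor how long a trapped wave stays. This paper addresses both questions for \eqref{syst}.

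We write $(y,\xi,\eta)=(x_2,\xi_1,\xi_2)$ for the reduced phase space variables, and set
\[
\sigma=\sqrt{\xi^2+\eta^2+b^2},\qquad g=-\frac{b'}{\sigma^2},\qquad E=\xi g,\qquad v=\partial_\xi E=g\Bigl(1-\frac{2\xi^2}{\sigma^2}\Bigr).
\]
The \emph{rays} are the Hamiltonian trajectories of $E$, so that $\dot x_1=v$. (The sign of $E$ is opposite in \cite{CGPS1}.) Forgetting $x_1$ gives the \emph{reduced flow}. Let $\Lambda$ be the set of points $(y,\xi,\eta)$ at which $b'=0$, or from which the ray is periodic or stationary in $T^*(\R\times\T)$. If $\sigma(z)>0$, the \emph{leaf} $L(z)$ is the connected component of $z$ in $\{\xi=\xi(z),\ b'+g(z)\sigma^2=0\}$. We put
\[
\Lambda^\sharp=\{z:\ \sigma(z)>0,\ L(z)\cap\overline\Lambda\ne\emptyset\}.
\]
In $\{\sigma>0\}$, the sets $\Lambda^\sharp$ and $\overline\Lambda$ can differ only along leaves containing a degenerate equilibrium of the reduced flow (Proposition \ref{class}).

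A datum $U^0$, depending on $\e$ and bounded in $L^2$, is \emph{admissible} if $U^0=\Op(\chi)U^0+O(\e^\infty)$ for some $\chi\in C_c^\infty(T^*(\R\times\T))$ supported in $\{\sigma>0\}$. Here $\Op$ is the $\e$-Weyl quantization. Such a datum is the sum of a Rossby part and a Poincar\'e part (Section \ref{reduction}). We denote by $K_R$ and $K_P$ the projections of their $\e$-frequency sets on the reduced phase space. Finally $\|U\|_R$ is the norm of $U$ in $L^2(\{|x_1|\le R\})$.

\begin{theorem}\label{main}
Let $b$ be any smooth function on $\T$.
\begin{enumerate}
\item If $U^0$ is admissible and $K_R\cap\Lambda^\sharp=K_P\cap\{\xi=0\}=\emptyset$, there are $c,t_0>0$ such that
\[
\sup_{t\ge t_0}\|U(t/\e)\|_{ct}=O(\e^\infty).
\]
\item If $z\in\overline\Lambda$ and $\sigma(z)>0$, there are an admissible datum with $K_R=\{z\}$, $K_P=\emptyset$, $\|U^0\|_{L^2}=1$, and times $t_\e\to\infty$, such that $\|U(t_\e/\e)\|_{L^2(|x_1|\le1)}\to1$.
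\end{enumerate}
\end{theorem}

Thus, for a union of leaves $K\subset\{\sigma>0\}$, all Rossby waves issued from $K$ escape uniformly in time if and only if $K\cap\overline\Lambda=\emptyset$. Of the two conditions $\eta^2+b^2\ne0$ and $\xi\ne0$ imposed in \cite{CGPS1}, we keep only the second, and only for the Poincar\'e part. There it is needed: for $b=1$, a Poincar\'e wave with profile $a(x_1)\in C_c^\infty$ follows the free Schr\"odinger equation as $\e\to0$, and vanishes on no interval for $t>0$.

Call a leaf \emph{regular} if $E\neq0$ on it and it contains no equilibrium of the reduced flow. The nearby leaves are then closed curves, labelled by $\xi$ and by the value $\omega$ of $E$, and enclosing an area $\cA(\xi,\omega)$. As noted in \cite{CGPS1}, the leaf lies in $\Lambda$ exactly when $\partial_\xi\cA=0$. Its \emph{order} is the least $k\geq 1$ with $\partial_\xi^k\cA\ne0$.

\begin{theorem}\label{life}
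In the following statements the remainders are uniform in $t\ge0$.
\begin{enumerate}
\item Let $k\ge2$, and let $U^0$ be admissible with $K_P\cap\{\xi=0\}=\emptyset$. Assume that each point of $K_R\cap\Lambda^\sharp$ either lies on a regular leaf of order at most $k$, or satisfies $b'=0$, $\xi\ne0$. If the second case occurs, assume that $b$ is a Morse function. Then for every $R$,
\[
\|U(t/\e)\|_R\le C(1+\e^{k-1}t)^{-1/k}+O(\e^\infty).
\]
\item Let $L\subset\Lambda$ be a regular leaf and $\theta<1$. There are $R$ and a normalized admissible datum with $K_R\subset L$, $K_P=\emptyset$, such that $\|U(t/\e)\|_R\ge\theta$ for $0\le t\le1/\e$ and $\e$ small. If $L$ has order $2$, one can require in addition that, for some $c>0$ and all $t\ge0$,
\[
\|U(t/\e)\|_R\ge c(1+\e t)^{-1/2}-O(\e^\infty).
\]
\end{enumerate}
\end{theorem}

For the Coriolis parameter of the Earth, no assumption on the leaves remains.

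\begin{corollary}\label{sine}
Let $b=\sin$. Every admissible datum microlocalized in $\{\xi\ne0\}$ satisfies
\[
\|U(t/\e)\|_R\le C(1+\e t)^{-1/2}+O(\e^\infty)\quad\text{uniformly in }t\ge0,
\]
and some of them satisfy the lower bounds of Theorem \ref{life}. In the time variable of \eqref{syst}, the maximal duration of trapping is therefore of order exactly $\e^{-2}$.
\end{corollary}

The WKB statement of \cite{CGPS1} also has a version valid for all times.

\begin{corollary}\label{wkb}
Let $U^0=A(x)e^{iS(x)/\e}$, with $A\in C_c^\infty$, $S$ smooth and real, and $\partial_1S\ne0$ on $\operatorname{supp}A$. Assume that $z(x)=(x_2,\nabla S(x))\notin\Lambda^\sharp$ for almost every $x\in\operatorname{supp}A$. Let $x(t)$ be the position on the ray issued from $(x,\nabla S(x))$, and $e_0=(-ib,-\eta,\xi)^T/\sigma$. For $\phi\in C_c^\infty(\R\times\T)$,
\[
\int\phi\,|U(t/\e)|^2dx\ \underset{\e\to0}{\longrightarrow}\ \int\phi(x(t))\,|e_0(z(x))^*A(x)|^2dx
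\]
uniformly in $t\ge1$, and the limit tends to $0$ as $t\to\infty$.
\end{corollary}

Finally, only steady states are trapped forever.

\begin{proposition}\label{fixed}
Fix $\e>0$ and any smooth $b$, and let $\Pi_0$ be the orthogonal projector on $\ker H$. Then $\|U(t)-\Pi_0U^0\|_R\to0$ as $t\to\infty$, for all $U^0\in L^2$ and all $R$. Moreover $\Pi_0\ne0$ if and only if $b$ is constant on some interval.
\end{proposition}

We do not obtain a rate of decay on trapped leaves which have infinite order or contain an equilibrium, or at critical latitudes when $b$ is not a Morse function. We do not claim that Theorem \ref{life}(1) is optimal for $k\ge3$.

Semiclassical analysis takes us up to the times $\e^{-M}$. To go further, we prove that the distribution of $x_1/t$ no longer changes after such a time, however small the spectral gaps are (Proposition \ref{freeze}). This is a quantitative form of the existence of the asymptotic velocity, for which see Asch and Knauf \cite{AK}. Rates independent of the gaps were obtained for one-dimensional periodic operators by Fillman \cite{Fi} and Young \cite{Yo}; ours comes from a convexity argument (Lemma \ref{average}). We use freely the calculus in the class $S(1)$, the functional calculus, Egorov's theorem and semiclassical measures \cite{DS,Zw}.

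\section{Reduction to scalar equations}\label{reduction}

The unitary $\e$-Fourier transform in $x_1$ turns $x_1$ into $i\e\partial_\xi$, and $H$ into a family $H(\xi)=H(0)+\xi J$ of self-adjoint operators on $L^2(\T)^3$, where $J$ is a constant matrix of norm $1$. Let $\Sigma=\operatorname{diag}(1,1,-1)$, and let $\pv=(ib,-\e D_2,\xi)$ be the potential vorticity operator. One checks directly that
\begin{equation}\label{ident}
\pv HU=-\e b'u_2,\qquad 2\xi J=H\Sigma+\Sigma H.
\end{equation}
The symbol $h$ of $H$ has eigenvalues $j\sigma$, $j\in\{-,0,+\}$. The unit eigenvector $e_0$ is smooth on $\{\sigma>0\}$. Smooth unit eigenvectors $e_\pm$ exist on $\{\xi\ne0\}$, because $h$ depends only on $(\xi,\eta,b)$ and half-spaces are contractible.

The next lemma is the diagonalization of \cite{CGPS1,GPS}, with a complement at $\xi=0$. All symbols are independent of $x_1$, so that $\xi$ is a parameter in the Moyal product $\#$.

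\begin{lemma}\label{diag}
Where $e_j$ is defined, there are formal symbols $w_j=e_j+O(\e)$ and real formal symbols $\tau_j=j\sigma+O(\e)$ with $h\#w_j=w_j\#\tau_j$ and $w_j^*\#w_j=1$. On $\{\xi\ne0\}$ the matrix $(w_-,w_0,w_+)$ is formally unitary. Moreover $\tau_0=\e\xi g_\e$, where $g_\e=g+O(\e)$ is a formal symbol on $\{\sigma>0\}$.
\end{lemma}

\begin{proof}
An error $\e^mr$ in the first equation is removed by adding $\e^mw'$ and $\e^m\tau'$, where $(h-j\sigma)w'-\tau'e_j=-r$. We then multiply $w_j$ on the right by $(w_j^*\#w_j)^{-1/2}$, after which $\tau_j=w_j^*\#h\#w_j$ is real. For $i\ne j$ the symbol $c=w_i^*\#w_j$ satisfies $\tau_i\#c=c\#\tau_j$, so it vanishes to all orders.

By \eqref{ident}, $(\pv\#w_0)\#\tau_0=-\e b'\#(w_0)_3$, whence $\tau_0=\e E+O(\e^2)$. At $\xi=0$, \eqref{ident} also gives $\tau_0\#s+s\#\tau_0=0$ with $s=w_0^*\#\Sigma w_0=1+O(\e)$. So every term of $\tau_0$ vanishes at $\xi=0$.
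\end{proof}

Let $\Q$ be a quantization of $w_0$, cut off outside a neighbourhood of the compact set under consideration. The Rossby part of $U^0$ is $\Q u^0$ with $u^0=\Q^*U^0$, and the Poincar\'e part is the remainder. If $K_P\cap\{\xi=0\}=\emptyset$, the remainder equals $\sum_\pm\Op(w_\pm)u_\pm^0+O(\e^\infty)$. By Egorov's theorem and Duhamel's formula,
\begin{equation}\label{approx}
e^{-itH/\e^2}\Q u^0=\Q e^{-itT/\e}u^0+O((1+|t|)\e^\infty)
\end{equation}
on bounded time intervals, where $T$ quantizes $\xi g_\e$ near the rays involved. We need this for all $t$.

Call a leaf \emph{proper} if it avoids $\{\sigma=0\}$ and the value $\gamma$ of $g$ on it is not zero. The other leaves meet $\{b'=0\}\subset\Lambda$. With $\mu=-1/\gamma$ and $\lambda=\xi_0^2$, a proper leaf has the form
\begin{equation}\label{leaf}
L=\{\xi=\xi_0,\ y\in Y,\ \eta^2=W(y)\},\qquad W=\mu b'-b^2-\lambda,
\end{equation}
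where $Y$ is a component of $\{W\ge0\}$. Since $b'$ changes sign, $Y$ is a compact arc or a point.

\begin{proposition}\label{model}
A proper leaf $L$ has arbitrarily small compact neighbourhoods $\cS$ which are unions of proper leaves. For each of these there are self-adjoint operators $T$ and $\Gamma$ with symbols in $S(1)$, commuting with each other and with $D_1$, such that:
\begin{itemize}
\item $T$ has symbol $\xi g_\e$ near $\cS$, $\Gamma$ is microsupported in $\R_{x_1}\times\cS$, and $\|\Gamma\|\le1$;
\item if $u^0$ is microlocalized close enough to $L$, then $\Gamma u^0=u^0+O(\e^\infty)$ and \eqref{approx} holds for all $t$.
\end{itemize}
\end{proposition}

\begin{proof}
There are arcs $Y'\supset Y$, arbitrarily close to $Y$, at whose ends $W<0$. Let $L'$ be defined by \eqref{leaf} with $Y'$ in place of $Y$. Take a smooth $\zeta(y)\ge0$, vanishing near $Y'$, with $W-\zeta<0$ outside $Y'$. Take a smooth $\tilde\sigma>0$, equal to $\sigma$ near $L'$ and at infinity. The symbol
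\[
\tilde g=\gamma+\gamma(\mu b'-\zeta-\sigma^2)/\tilde\sigma^2
\]
is in $S(1)$, equals $g$ near $L'$, tends to $0$ at infinity, and satisfies $\{\xi=\xi_0,\ \tilde g=\gamma\}=L'$. For small $\delta$, the set $\cS=\{|\xi-\xi_0|\le\delta,\ |\tilde g-\gamma|\le\delta\}$ lies in the open region where $\tilde g=g$, and so contains the leaf of each of its points.

Let $G$ quantize a real symbol with principal part $\tilde g$ and with expansion $g_\e$ near $\cS$. Set $T=\tilde\xi(\e D_1)G$, where $\tilde\xi\in C_c^\infty$ equals $\xi$ near $\cS$. Set $\Gamma=\psi(\e D_1-\xi_0)\psi(G-\gamma)$, where $\psi\in C_c^\infty((-\delta,\delta);[0,1])$ equals $1$ near $0$. Lemma \ref{diag} gives $(H\Q-\e\Q T)\Gamma=O(\e^\infty)$. Since $\Gamma$ commutes with $T$, Duhamel's formula yields \eqref{approx}.
\end{proof}

The same construction applies to the Poincar\'e modes near $\{\xi=\xi_0,\ \sigma=\sigma_0\}$ when $\xi_0\ne0$. One takes $T=G$ with symbol $\tau_\pm$ near this set, and with principal part a bounded monotone function of $\sigma$. The scalar propagator in \eqref{approx} is then $e^{-itT/\e^2}$.

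\section{Propagation along the Rossby rays}

For a proper leaf $L$, let $\cV(L)$ be the compact interval of the averages of $v$ against the probability measures on $L$ which are invariant under the reduced flow. If $\xi_0=0$, then $\cV(L)=\{\gamma\}$. If $L$ is regular, $\cV(L)$ consists of the mean velocity of the periodic orbit.

In the remaining case $L$ contains equilibria, which correspond to the multiple zeros of $W$. The rest of $L$ is a countable union of non-periodic orbits, which carry no finite invariant measure. So $\cV(L)$ is the convex hull of the values at the equilibria of
\begin{equation}\label{vel}
v=\frac{2\lambda-\mu b'}{\mu^2b'} .
\end{equation}

\begin{lemma}\label{usc}
If $\cV(L)\subset(\alpha,\beta)$, there is $t_1>0$ such that $\alpha t_1<x_1(t_1)-x_1(0)<\beta t_1$ for all rays starting near $L$. In particular $\cV(L_1)\subset(\alpha,\beta)$ for the leaves $L_1$ through nearby points.
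\end{lemma}

\begin{proof}
If this failed on $L$ for every $t_1$, a weak limit of time averages along orbit segments would be an invariant measure with mean velocity outside $(\alpha,\beta)$. The inequality extends to a neighbourhood by continuity. Integrating it against invariant measures, and using the first part of Proposition \ref{model}, gives the last assertion.
\end{proof}

\begin{proposition}\label{class}
A proper leaf $L$ meets $\overline\Lambda$ if and only if $0\in\cV(L)$. In that case $L\subset\overline\Lambda$, unless $L$ contains a degenerate equilibrium. In particular $\Lambda^\sharp$ is closed in $\{\sigma>0\}$.
\end{proposition}

\begin{proof}
If $0\notin\cV(L)$, Lemma \ref{usc} shows that a neighbourhood of $L$ misses $\Lambda$. Conversely, suppose that $0\in\cV(L)$ and $L\cap\overline\Lambda=\emptyset$. Then $\xi_0\ne0$, all nearby leaves miss $\Lambda$, and $L$ contains equilibria with $v>0$ and with $v<0$. Let $(\mu_0,\lambda_0)$ be the parameters of $L$. We now regard $\mu=-1/g$ and $\lambda=\xi^2$ as variables.

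On $\{(y,y'):b'(y)\ne b'(y')\}$, the linear equations $W(y)=W(y')=0$ define smooth functions $\mu(y,y')$ and $\lambda(y,y')$. Both differentials vanish when the two zeros are multiple. By Sard's theorem, the set $Z$ of critical values of these two functions is null. Call a point \emph{good} if $(\mu,\lambda)\notin Z\times Z$. By \eqref{vel}, the leaf of a good point near $L$ has $\cV=\{V\}$ for a single number $V$. This number is nonzero, since the leaf misses $\Lambda$, and it is continuous on the good points by Lemma \ref{usc}.

Let $\mathcal O$ be the set of points with $\eta>0$ within a small distance of the arc $L\cap\{\eta\ge0\}$. It is connected, and $(y,\mu,\lambda)$ are coordinates on it. In each coordinate box the good points are dense and form a path connected set. So $V$ has a constant sign on the good points of $\mathcal O$, say $V>0$.

Let $y_1$ give an equilibrium of $L$ with $v<0$. If $W$ vanishes identically near $y_1$, move $y_1$ to an end of the maximal arc on which $W=0$; the sign of $v$ does not change. If $b''(y_1)=0$, then $y_1$ is a critical point of $W$ for every $\mu$. Otherwise $2bb'/b''$ equals $\mu_0$ at $y_1$ and is not constant near $y_1$, so it takes values outside $Z$. In both cases there is $(y,\mu)$ arbitrarily close to $(y_1,\mu_0)$ with $\mu\notin Z$ and $W'(y)=0$. Choosing $\lambda$ so that $W(y)=0$, we get a good equilibrium with $v<0$ in $\overline{\mathcal O}$. This contradicts the continuity of $V$.

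Finally, let $0\in\cV(L)$ and let $L$ have no degenerate equilibrium. If $L$ is regular or is a point, then $L\subset\Lambda$. Otherwise the ends of $Y$ are simple zeros of $W$. Replacing $b$ by $-b$ if necessary, assume that $\mu_0>0$, so that $b'>0$ on $Y$. Let $m(\mu)$ be the minimum of $\mu b'-b^2$ on an arc slightly smaller than $Y$. This function is concave and increasing, and $m(\mu_0)=\lambda_0$. Its one-sided derivatives are the extreme values of $b'$ on the minimizers. Hence $2m-\mu m'$ is strictly increasing, and by \eqref{vel} it changes sign at $\mu_0$.

So, for almost every $\mu$ near $\mu_0$, the leaf over this arc with $\lambda=m(\mu)$ has mean velocity of the sign of $\mu-\mu_0$. The leaves with $\lambda<m(\mu)$ are regular, form a connected family, and tend to $L$ as $(\mu,\lambda)\to(\mu_0,\lambda_0)$. By Lemma \ref{usc} their mean velocity takes both signs in every neighbourhood of $(\mu_0,\lambda_0)$, so it vanishes there. Hence $L\subset\overline\Lambda$.
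\end{proof}

\begin{proposition}\label{poly}
Under the assumptions of Theorem \ref{main}(1), there are $c,t_0>0$ such that, for every $M$, $\|U(t/\e)\|_{ct}=O(\e^\infty)$ uniformly for $t_0\le t\le\e^{-M}$.
\end{proposition}

\begin{proof}
By a finite microlocal partition of unity, we may treat a Rossby datum $\Q u^0$ microlocalized close to a proper leaf $L$ with $0\notin\cV(L)$, say $\cV(L)\subset(0,\infty)$. Choose $\cS$, $t_1$ and $d>0$ so that $x_1$ increases by at least $2d$ in time $t_1$ along every ray from $\cS$. Egorov's theorem gives
\[
\|\one_{x_1<a+d}\,e^{-it_1T/\e}\,\Gamma\,\one_{x_1\ge a}\|=O(\e^\infty),
\]
and the left side does not depend on $a$, by translation invariance.

Let $u(t)=e^{-itT/\e}u^0$ and $m_n=\|\one_{x_1<-R+nd}\,u(nt_1)\|$, with $R$ so large that $m_0=O(\e^\infty)$. We have $u(t)=\Gamma u(t)+O(\e^\infty)$ uniformly in $t$, and $\|\Gamma\|\le1$. Thus $m_{n+1}\le m_n+O(\e^\infty)$ uniformly in $n$, and $m_n=O(\e^\infty)$ for $nt_1\le\e^{-M}$. Between two steps the wave moves by a bounded distance, again by Egorov's theorem. Since $\Q$ is pseudolocal and translation invariant, \eqref{approx} gives the result with $c=d/2t_1$.

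For a Poincar\'e mode the velocity $\pm\xi/\sigma$ has a constant sign. The same proof applies with $t/\e$ in place of $t$, and gives escape from $\{|x_1|\le ct/\e\}$ for $C\e\le t\le\e^{-M}$.
\end{proof}

\section{Very long times and proof of Theorem \ref{main}}

\begin{lemma}\label{count}
For $\xi$ bounded and $0<a\le1$, the spectral projector of $H(\xi)$ on $\{a\le|\tau|\le1/a\}$ has rank at most $C/(a^3\e)$.
\end{lemma}

\begin{proof}
Let $U$ be a unit vector in the spectral subspace of $[a,1/a]$; the negative part is similar. The first and third rows of $H$ give $\|\e D_2\rho\|+\|\e D_2u_2\|\le C/a$. As the second row involves only $\rho$ and $u_2$,
\[
a\le\langle HU,U\rangle\le Ca^{-1}(\|\rho\|+\|u_2\|).
\]
If the Fourier coefficients of $\rho$ and $u_2$ vanish for $|n|\le n_0$, the right side is at most $C/(a^2\e n_0)$. This is impossible for $n_0>C/(a^3\e)$, which bounds the dimension.
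\end{proof}

The next statement makes no assumption on the rays.

\begin{proposition}\label{freeze}
Let $U^0$ be admissible, $\phi\in C_c^\infty(\R;\R)$ and $N\ge1$. There is $M$ such that, for $\e^N\le\nu\le1$, the function
\[
m(t)=\int\phi\Bigl(\frac{x_1}{\nu t}\Bigr)|U(t/\e)|^2dx
\]
satisfies $|m(t)-m(t')|\le C\e^N$ for all $t,t'\ge\e^{-M}$.
\end{proposition}

\begin{proof}
Put $s=t/\e^2$ and $a=\e^{4N+2}$. The letter $P$ denotes various bounds $C\e^{-n}$, with $n$ depending only on $N$. By Fourier inversion and Duhamel's formula, for $f\in C_c^\infty$,
\begin{equation}\label{duh}
\|\partial_\xi^jf(H(\xi))\|\le\int|r|^j|\hat f(r)|\,dr .
\end{equation}
Replace $U^0$ by $\chi_1(\e D)\chi_2(x_1)U^0$ with suitable cutoffs. Then $\sup_\xi\|\hat U^0(\xi)\|\le C\e^{-1/2}$ and $\|HU^0\|\le C$. Smooth cutoffs in $\xi$ and in $H$ now give $U^0=F_0+F_1+O(\e^N)$, with the following properties. Both $\hat F_j$ are supported in $a^{1/2}\le|\xi|\le C$. The spectral supports of $F_0$ and $F_1$ lie in $\{|\tau|\le2a\}$ and $\{a\le|\tau|\le2/a\}$ respectively. Finally $\|F_j\|\le C$ and, by \eqref{duh}, $\sup_\xi\|\hat F_j\|+\|\partial_\xi\hat F_j\|_{L^2}\le P$.

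\emph{The low frequencies.} We have $e^{isH}x_1e^{-isH}=x_1+\e\int_0^se^{irH}Je^{-irH}dr$, and $\xi J=\Sigma H+\frac12[H,\Sigma]$ by \eqref{ident}. The commutator contributes a total derivative in $r$. Hence
\[
\Bigl\|\frac{x_1}{\nu t}e^{-isH}F_0\Bigr\|\le\frac Pt+\frac{Ca^{1/2}}{\nu\e}\le\frac Pt+C\e^N .
\]
So $\phi(x_1/\nu t)$ acts on $e^{-isH}F_0$ as the constant $\phi(0)$, up to such an error. The terms of $m(t)$ involving $F_0$ are therefore constant in time, up to the same error.

\emph{The other frequencies.} Let $B(\xi)=f(H(\xi))$, where $f$ is real, supported in $a/2\le|\tau|\le3/a$, and equal to $\tau$ for $a\le|\tau|\le2/a$. Then $e^{-isH}F_1=e^{-isB}F_1$. For bounded $\xi$, Lemma \ref{count} and \eqref{duh} bound the rank of $B$ and the norms of $B'$ and $B''$ by $P$. Set
\[
V_s=\frac1s\int_0^se^{irB}B'e^{-irB}dr,\qquad X_s=e^{isB}\frac{x_1}{\e s}e^{-isB}=\frac is\partial_\xi+V_s .
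\]
Let $1\le s_0\le s$. Lemma \ref{average} gives $\int\|V_s-V_{s_0}\|^2d\xi\le P/s_0$ over the support of $\hat F_1$. Also $\|\partial_\xi V_{s_0}\|\le Ps_0$. As $e^{irV_{s_0}}$ is unitary in each fibre, we get
\[
\|(X_s-V_{s_0})e^{irV_{s_0}}F_1\|\le P(1+|r|)\bigl(s_0^{-1/2}+s_0/s\bigr),\qquad r\in\R.
\]
Duhamel's formula then bounds $\|(e^{irX_s}-e^{irV_{s_0}})F_1\|$ by $|r|$ times the right side. By Fourier inversion,
\[
\bigl\|\phi(X_s/\nu\e)F_1-\phi(V_{s_0}/\nu\e)F_1\bigr\|\le P\bigl(s_0^{-1/2}+s_0/s\bigr).
\]
The remaining term of $m(t)$ is $\langle\phi(X_s/\nu\e)F_1,F_1\rangle$, and $V_{s_0}$ does not depend on $t$. It suffices to take $s_0=\e^{-M/2}$ with $M$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Take $c$ and $t_0$ from Proposition \ref{poly}. Let $0\le\phi\le1$ be supported in $[-c,c]$ and equal to $1$ on $[-c/2,c/2]$. Given $N$, apply Proposition \ref{freeze} with $\nu=1$. For $t\ge\e^{-M}$,
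\[
\|U(t/\e)\|_{ct/2}^2\le m(\e^{-M})+C\e^N\le C'\e^N .
\]
The earlier times are covered by Proposition \ref{poly}, whose constants $c,t_0$ do not depend on $M$.

(2) Let $z_n\in\Lambda$ tend to $z$. The ray from $z_n$ and $x_1=0$ satisfies $x_1(t_n)=0$ at some time $t_n\ge n$; note that $\dot x_1=\dot y=0$ where $b'=0$. Let $u^0$ be a coherent state centred at the starting point. By \eqref{approx} and Egorov's theorem, for fixed $n$ the energy in $\{|x_1|\le1\}$ at time $t_n/\e$ tends to $1$. Now let $n=n(\e)$ tend to infinity slowly enough.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wkb}]
On bounded intervals of $[1,\infty)$ the convergence is uniform, by \eqref{approx}, Egorov's theorem and the escape of the Poincar\'e modes. The set $\{x\in\operatorname{supp}A: z(x)\in\Lambda^\sharp\}$ is compact and null. So $A=A_1+A_2$, with $A_1$ smooth and supported away from this set, and $\|A_2\|_{L^2}\le\delta$. Theorem \ref{main} and Lemma \ref{usc} apply to $A_1$. Both sides are therefore $O(\delta^2)+O(\e^\infty)$, uniformly for $t\ge t_0(\delta)$.
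\end{proof}

\section{Dispersion of trapped waves and proof of Theorem \ref{life}}

For the upper bound, a partition of unity and Theorem \ref{main} leave two cases. The datum is $\Q u^0$, microlocalized either near a regular leaf of order $k\ge2$, or near a point where $b'=0$ and $\xi\ne0$. We use here that $(1+\e^{k-1}t)^{-1/k}$ is nondecreasing in $k$.

\subsection{Upper bound near a regular leaf}
In Proposition \ref{model} we can take $L'=L$. The fibres $T(\xi)$ of $T$ act on $L^2(\T)$. For $\xi$ near $\xi_0$, the level sets of their principal symbols near the value $\omega_0=\xi_0\gamma$ are single regular closed curves lying over an arc.

In this situation the Bohr--Sommerfeld rule \cite{HR,CdV} states that the spectrum near $\omega_0$ consists of simple eigenvalues
\[
\omega_n(\xi)=\cE_\e(\xi,2\pi n\e)+O(\e^\infty),\qquad \cE_\e\sim\cE_0+\e\cE_1+\cdots,
\]
where $\cE_0(\xi,\cdot)$ is the inverse function of $\cA(\xi,\cdot)$. The expansion is uniform in $\xi$. Its coefficients are smooth in $\xi$, being obtained from integrals over the curves of universal expressions in the symbol.

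The gaps are at least $c\e$, so $\partial_\xi^j\omega_n=O(\e^{-j})$. By interpolation, the expansion can be differentiated in $\xi$. Let $\cA_0=\cA(\xi_0,\omega_0)$. The functions $\cE_0(\cdot,\cA_0)-\omega_0$ and $\cA(\cdot,\omega_0)-\cA_0$ vanish to the same order at $\xi_0$. Hence, for a small interval $I\ni\xi_0$ and a small $\delta_1>0$,
\begin{equation}\label{twist}
|\partial_\xi^k\omega_n|\ge c\quad\text{on }I,\qquad n\in\mathcal I=\{n:|2\pi n\e-\cA_0|\le\delta_1\}.
\end{equation}

We use the Fourier variable $p=\xi/\e$, so that $x_1=i\partial_p$. Choose unit eigenvectors $\varphi_n$ with $\langle\partial_p\varphi_n,\varphi_n\rangle=0$, which is Kato's parallel transport \cite{Ka}. Let $Z(p):\ell^2(\mathcal I)\to L^2(\T)$ be the isometry $(c_n)\mapsto\sum c_n\varphi_n$. We claim that
\begin{equation}\label{Z}
\|\partial_pZ\|\le C .
\end{equation}
Indeed, let $f$ be smooth, with $f(0)=0$ and $f(x)=1/x$ for $|x|\ge c$. Since $f\in H^1$, we have $f(x)=\int\check f(s)e^{isx}ds$ with $\check f\in L^1$. Perturbation theory gives
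\[
\partial_p\varphi_n=-f\Bigl(\frac{T-\omega_n}\e\Bigr)(\partial_\xi T)\varphi_n=-\Bigl(\int\check f(s)\,e^{isT/\e}(\partial_\xi T)e^{-isT/\e}ds\Bigr)\varphi_n ,
\]
and the last operator is bounded and independent of $n$.

Cut off $u^0$ in $x_1$, and apply $\Gamma$ with $\delta$ small. Modulo $O(\e^\infty)$ we get $\hat u^0=Z\mathbf c$, where $\mathbf c(p)$ is supported inside $I/\e$ and bounded in $H^1(dp;\ell^2)$ by \eqref{Z}. Then $\hat u(t)=Z\mathcal D\mathbf c$ with $\mathcal D=\operatorname{diag}(e^{-it\omega_n(\e p)/\e})$. By \eqref{twist} and van der Corput's lemma \cite[Ch.~VIII]{St}, the diagonal operator $\mathcal F(p)=\int_{\xi_0/\e}^p\mathcal D$ has norm at most $C(\e^{k-1}t)^{-1/k}$ on $I/\e$. From
\[
\hat u(t)=\partial_p(Z\mathcal F\mathbf c)-(\partial_pZ)\mathcal F\mathbf c-Z\mathcal F\partial_p\mathbf c
\]
we obtain $\|\langle x_1\rangle^{-1}u(t)\|\le C(\e^{k-1}t)^{-1/k}$. By \eqref{approx}, the upper bound follows for $t\le\e^{-M}$, for any $M$, with $C$ independent of $M$.

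For later times, let $\nu=\e^N$. By \eqref{twist}, the set $\{\xi\in I:|\partial_\xi\omega_n|\le4\nu\}$ has measure at most $C\nu^{1/(k-1)}$. Split each $c_n$ smoothly into a part supported in this set and a part supported where $|\partial_\xi\omega_n|\ge3\nu$. The $c_n$ are bounded and there are $O(1/\e)$ of them, so the first parts have total norm at most $C\e^{-1}\nu^{1/(2k-2)}$. For the second parts and $|x_1|\le2\nu t$, the phase $x_1p-t\omega_n(\e p)/\e$ has derivative at least $\nu t$ in modulus. One integration by parts bounds their contribution in $L^2(\T)$ by $P/t$, where $P$ is a power of $1/\e$ depending only on $N$. Thus, for $t=\e^{-M}$ and $M$ large,
\[
\|U(t/\e)\|_{\nu t}\le C\e^{N/(2k-2)-1}.
\]
Proposition \ref{freeze} extends this bound to all $t\ge\e^{-M}$, with $\nu t/2\ge R$ in place of $\nu t$. As $N$ is arbitrary, the upper bound is proved.

\subsection{Lower bounds}
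Let $L\subset\Lambda$ be regular; only the estimates for order $2$ will use \eqref{twist}. Choose $n$ with $2\pi n\e=\cA_0+O(\e)$, so that $\partial_\xi\omega_n(\xi_0)=O(\e)$. If $L$ has order $2$, let $\xi_*=\xi_0+O(\e)$ be the critical point of $\omega_n$. Otherwise let $\xi_*=\xi_0$. For a normalized $a\in C_c^\infty(\R)$ and $r\ge1$, take
\[
u^0=r^{-1/2}a(x_1/r)\,e^{i\xi_*x_1/\e}\varphi_n(\xi_*).
\]
This function is microlocalized on $L$ and compactly supported in $x_1$. By \eqref{approx}, for some $R$ and for $t\le\e^{-M}$ we have $\|U(t/\e)\|_R\ge|\langle u(t),u^0\rangle|-O(\e^\infty)$.

Write $\xi=\xi_*+\e\kappa/r$ and $\Phi_m(\kappa)=t\omega_m(\xi)/\e$. Let $f_\e(\kappa)=|\hat a(\kappa)|^2\chi(\e^{1/2}\kappa)$, where $\hat a$ is the unitary Fourier transform and $\chi$ is a cutoff equal to $1$ near $0$. Then
\[
\langle u(t),u^0\rangle=\int e^{-i\Phi_n}f_\e\,d\kappa+\sum_{m\in\mathcal I}\int e^{-i\Phi_m}d_mf_\e\,d\kappa+O(\e^\infty),
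\]
where $d_m=|\langle\varphi_n(\xi_*),\varphi_m(\xi)\rangle|^2-\delta_{mn}$. We have $d_m(0)=0$, and $\sum_m|\partial_\kappa d_m|\le C/r$ by \eqref{Z}. Therefore $\sum_m\|d_mf_\e\|_{W^{1,1}}\le C_a/r$.

For $t\le1/\e$, we have $|\Phi_n(\kappa)-\Phi_n(0)|\le C(|\kappa|+\kappa^2)/r$. So $|\langle u(t),u^0\rangle|\ge1-C_a/r-o(1)$, which gives the first lower bound when $r$ is large.

Suppose now that $L$ has order $2$, and let $\varrho=\e t/r^2$. Van der Corput's lemma gives
\begin{equation}\label{vdc}
\Bigl|\int e^{-i\Phi_m}f\,d\kappa\Bigr|\le C(1+\varrho)^{-1/2}\|f\|_{W^{1,1}}
\end{equation}
for $f$ supported where $\xi\in I$. The sum over $m$ is thus at most $C_ar^{-1}(1+\varrho)^{-1/2}$.

In the main term, Morse's lemma provides a change of variable $\tilde\kappa=\kappa+O(\e\kappa^2)$, independent of $t$, such that $\Phi_n-\Phi_n(0)=\frac12\beta\varrho\tilde\kappa^2$ with $\beta=\partial_\xi^2\omega_n(\xi_*)$. The new amplitude tends to $|\hat a|^2$ in $W^{1,1}$ as $\e\to0$. For the amplitude $\pi^{-1/2}e^{-\kappa^2}$, the integral would have modulus $(1+\beta^2\varrho^2/4)^{-1/4}\ge c(1+\varrho)^{-1/2}$. The bound \eqref{vdc} holds on the whole line for the quadratic phase. So we choose first $a$ with $|\hat a|^2$ close to this Gaussian in $W^{1,1}$, and then $r$ large. This gives $|\langle u(t),u^0\rangle|\ge c(1+\e t)^{-1/2}-O(\e^\infty)$.

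The second lower bound follows for $t\le\e^{-M}$. For later times it is trivial up to an error $\e^{(M-1)/2}$, and $M$ is arbitrary.

\subsection{Upper bound near a critical latitude}
Here $b$ is a Morse function, and $\xi$ stays in a compact interval $I\not\ni0$. The rays in $\{b'=0\}$ go to infinity in $\eta$, so we work directly with $H(\xi)$. We write $H_\e^s$ for the semiclassical Sobolev spaces.

\begin{lemma}\label{pole}
There are $C,\delta_0>0$ such that, for $\xi\in I$ and $\e\le\delta_0$:
\begin{enumerate}
\item $\|\one_{|H(\xi)|\le\e^2\delta}\,F\|\le C\delta^{1/2}\|F\|_{H_\e^2}$ for $0<\delta\le1$;
\item if $|\tau|\le\delta_0\e$ and $\|(H(\xi)-\tau)U\|\le\delta_0\e^2\|U\|$, then $\|u_2\|^2\le\frac14\|U\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U$ be a unit vector in the spectral subspace. The first two rows of $H$ give $\xi U=\pv^*u_2+O(\e^2\delta)$, so $\|u_2\|_{H_\e^1}\le C$. By \eqref{ident}, $\|b'u_2\|_{H_\e^{-1}}\le C\e\delta$.

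By a partition of unity, consider $w=\chi u_2$, where $\chi$ is supported in a short arc containing no zero of $b'$ except possibly the origin $y=0$. Then $y\chi/b'$ is smooth, so $\|yw\|_{H_\e^{-1}(\R)}\le C\e\delta$. The unitary $\e$-Fourier transform of $w$ therefore satisfies
\[
\sup|\hat w|^2\le2\|\langle\eta\rangle\hat w\|\,\|\langle\eta\rangle^{-1}\partial_\eta\hat w\|\le C\delta .
\]
The Fourier transform of an $H_\e^1$ function is bounded in $L^1$. Hence $|\langle\pv F,u_2\rangle|\le C\delta^{1/2}\|\pv F\|_{H_\e^1}$, and so $|\langle F,U\rangle|\le C\delta^{1/2}\|F\|_{H_\e^2}$.

(2) Otherwise there is a sequence of unit vectors with $\e\to0$, $\xi$ convergent, $\tau=o(\e)$, $(H-\tau)U=o(\e^2)$ and $\|u_2\|^2>\frac14$. Apply Lemma \ref{diag} on compact subsets of $T^*\T$. The Poincar\'e components tend to $0$ by ellipticity, and the Rossby component solves $(T-\tau/\e)u=o(\e)$ microlocally. So a semiclassical measure of $U$ is finite, carried by $\{b'=0\}$, and invariant under the reduced flow. On this set $\dot y=0$ and $\dot\eta=\xi b''/\sigma^2\ne0$, so the measure is zero. Since $u_2$ is bounded in $H_\e^1$, it follows that $\|u_2\|\to0$, a contradiction.
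\end{proof}

Let $0<|\tau|\le\delta_0\e$ and $\ell=\min(\delta_0\e^2,|\tau|/4)$. For $U$ in the spectral subspace of $H(\xi)$ for $[\tau-\ell,\tau+\ell]$, \eqref{ident} and Lemma \ref{pole}(2) give
\begin{equation}\label{mourre}
\frac\xi\tau\langle JU,U\rangle\ge\langle\Sigma U,U\rangle-\frac14\|U\|^2\ge\frac14\|U\|^2 .
\end{equation}
By \eqref{ident} again, the resolvent $\mathcal R=(H(\xi)-z)^{-1}$ satisfies
\[
\xi\partial_\xi\mathcal R=-\tfrac12(\Sigma\mathcal R+\mathcal R\Sigma)-z\mathcal R\Sigma\mathcal R,
\]
so that $\|\partial_\xi^j\mathcal R\|\le C_j|z|^j|\operatorname{Im}z|^{-j-1}$. By the Helffer--Sj\"ostrand formula, for $f\in C_c^\infty$ the operator $f((H-\tau)/\ell)$ has uniformly bounded derivatives in the variable $\kappa=\xi|\tau|/\ell$.

We apply Lemma \ref{minvel} in this variable, with $s=\ell t/\e^2$ and $X=\ell x_1/(\e|\tau|)$. We take $B=f((H-\tau)/\ell)$, with $f(x)=x$ on $[-1,1]$, and $\Psi=\psi((H-\tau)/\ell)$, with $\psi\in C_c^\infty(-\frac12,\frac12)$. Both are multiplied by nested cutoffs in $\xi$, and $\tilde\Psi$ is an intermediate cutoff. On the spectral subspace above, the compression of $\partial_\kappa B$ is that of $J/|\tau|$. So \eqref{mourre} is the required positivity, after reversing $x_1$ if $\xi\tau<0$. We find $C_0\geq 1$, depending on $R$, such that
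\begin{equation}\label{window}
\|\one_{|x_1|\le R}\,e^{-itH/\e^2}\Psi\,\one_{|x_1|\le R}\|\le C_N(\ell t/\e^2)^{-N}\qquad\text{if }|\tau|\ge C_0\e/t .
\end{equation}

We may assume that $U^0=\Q u^0$ is bounded in $H_\e^2$, and microlocalized where $|x_1|<R$, $|E|<\delta_0/4$ and $\xi$ is interior to $I$. Fourier inversion and \eqref{approx} give $\psi_0(H/\e)\Q u^0=\Q\psi_0(T)u^0+O(\e^\infty)$ for $\psi_0\in C_c^\infty$. So $U^0$ is spectrally supported in $\{|\tau|\le\delta_0\e/2\}$, up to $O(\e^\infty)$.

The upper bound is trivial for $t\le2C_0/\e$. For larger $t$, take a partition of unity on this spectral interval, made of one function supported in $\{|\tau|\le2C_0\e/t\}$ and of windows to which \eqref{window} applies. By Lemma \ref{pole}(1), the first function contributes at most $C(\e t)^{-1/2}$. All the windows have $\ell t/\e^2\ge c/\e$. There are $O(1/\e)$ of them with $\ell=\delta_0\e^2$, and the widths of the others form geometric progressions. Their total contribution is thus $O(\e^{N-1})$, uniformly in $t$. This completes the proof of Theorem \ref{life}. \qed

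\section{The case $b=\sin$ and the case of fixed $\e$}

\begin{proof}[Proof of Corollary \ref{sine}]
Consider a proper leaf with $\xi\ne0$. On it $\mu\cos y>0$, and $W'=-(\mu+2\cos y)\sin y$. So its equilibria, if any, satisfy $b=0$ and $v=-\gamma\ne0$, and the leaf then misses $\Lambda^\sharp$. By Theorem \ref{life}, it remains to show that $\Lambda$ contains regular leaves and that all of them have order $2$.

By symmetry we take $\xi>0$ and $\mu=\alpha\xi$, where $\alpha=1/|\omega|$ is fixed. There is one regular leaf for each $\xi\in(0,\alpha)$, and $\cA\to0$ at both ends of this interval. So $\cA$ has a critical point. It suffices to prove that $\partial_\xi^2\sqrt{\cA}<0$.

Set $s=\sin(y/2)$, $\zeta=\eta/\sqrt{1-s^2}$ and $r^2=\zeta^2+4s^2$. Then $dy\,d\eta=2\,ds\,d\zeta$, and the region $\{\eta^2\le W\}$ becomes
\[
D_\xi=\{r^2<2\alpha\xi,\ \Theta\le1\},\qquad \Theta(\xi,s,\zeta)=s^2+\frac{\alpha}{2\alpha-r^2/\xi}+\frac{\xi^2}{2\alpha\xi-r^2}.
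\]
The three terms are convex in $(\xi,s,\zeta)$. The second is a convex increasing function of the convex function $r^2/\xi$, and the third is a square divided by a positive concave function. The Hessian of the third is positive in every direction with $(ds,d\zeta)\ne0$. That of the second is positive in the direction of $\xi$ when $r\ne0$. So the Hessian of $\Theta$ is positive definite where $r\ne0$, while $\Theta<1$ near $r=0$.

For small $h$ it follows that $\frac12(D_{\xi-h}+D_{\xi+h})\subset\{\Theta(\xi,\cdot)\le1-ch^2\}$, a set of area at most $|D_\xi|-c'h^2$. The Brunn--Minkowski inequality gives
\[
\tfrac12\bigl(|D_{\xi-h}|^{1/2}+|D_{\xi+h}|^{1/2}\bigr)\le|D_\xi|^{1/2}-c''h^2 .
\]
Since $\cA=2|D_\xi|$ is smooth, this concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fixed}]
We follow the analytic continuation argument of Thomas \cite{Th}. By Lemma \ref{count} and analytic perturbation theory \cite[Ch.~VII]{Ka}, the nonzero spectrum of $H(\xi)$ is given by countably many local analytic branches $\tau(\xi)$, with analytic eigenvectors. If $\tau^2\ne\xi^2$, an eigenvector has $u_2\ne0$. Eliminating $\rho$ and $u_1$ by means of \eqref{ident} gives the equation of \cite{CGPS1},
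\[
\bigl(\e^2D_2^2+b^2+\xi^2-\tau^2+\e\xi b'/\tau\bigr)u_2=0 .
\]
For fixed $\tau$, the trace of the monodromy matrix of this equation is entire in $\xi$. If a branch were constant, a periodic solution would therefore exist for every real $\xi$. This is impossible, since the operator is positive for large $\xi$.

Hence $\tau'$ has isolated zeros. Smooth wave packets carried by one branch, and supported where $\tau'\ne0$, decay locally by non-stationary phase. They span a dense subspace of $(\ker H)^\perp$, which proves the first assertion.

For $\xi\ne0$, the equation $H(\xi)U=0$ means that $\xi U=\pv^*u_2$ and $b'u_2=0$, with $u_2\in H^1(\T)$. It has nonzero solutions exactly when $b'$ vanishes on an interval.
\end{proof}

\appendix
\section{Two lemmas on fibered operators}

\begin{lemma}\label{average}
Let $I$ be a bounded interval, and let $B(\xi)$, $\xi\in I$, be a $C^2$ family of self-adjoint operators of rank at most $n$ on an infinite-dimensional separable Hilbert space. Assume that $\|B'\|\le K_1$ and $\|B''\|\le K_2$. Then $V_s=s^{-1}\int_0^se^{irB}B'e^{-irB}dr$ has a limit $V_\infty$ as $s\to\infty$, and
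\[
\int_I\|V_s-V_\infty\|^2d\xi\le\frac{4n(n+1)(K_1+K_2|I|)}{s}.
\]
\end{lemma}

\begin{proof}
In an orthonormal eigenbasis of $B(\xi)$, with eigenvalues $\beta_j$, the limit $V_\infty$ retains the entries $B'_{jl}$ with $\beta_j=\beta_l$. Since $|(e^{ix}-1)/x|^2\le2/|x|$, the Hilbert--Schmidt norm gives
\[
\|V_s-V_\infty\|^2\le\frac4s\sum_{\beta_j>\beta_l}\frac{|B'_{jl}|^2}{\beta_j-\beta_l}.
\]
For $m\le n$, let $S_m$ be the sum of the $m$ largest eigenvalues, zeros included. By Ky Fan's principle, $S_m$ is the maximum of $\Tr(\Pi B)$ over orthogonal projectors $\Pi$ of rank $m$. So $S_m$ is $mK_1$-Lipschitz and $S_m+mK_2\xi^2/2$ is convex. The second derivative of this function is a positive measure of mass at most $m(2K_1+K_2|I|)$.

Let $O_m$ be the open set where the $m$ largest eigenvalues are separated from the others, and let $\Pi_m$ be their spectral projector. On $O_m$ the function $S_m$ is $C^2$, and second order perturbation theory gives
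\[
S_m''=\Tr(\Pi_mB'')+2\Delta_m,\qquad \Delta_m=\sum\frac{|B'_{jl}|^2}{\beta_j-\beta_l},
\]
where $j$ runs over this group of eigenvalues and $l$ over the others. Hence $\int_{O_m}\Delta_m\le m(K_1+K_2|I|)$. Every pair $\beta_j>\beta_l$ has $\beta_j>0$ or $\beta_l<0$, so it occurs in some $\Delta_m$, either for $B$ or for $-B$. Summing over $m\le n$ and over the two signs gives the result.
\end{proof}

The second lemma is a form, with explicit uniformity, of the minimal velocity estimate of Hunziker, Sigal and Soffer \cite{HSS}.

\begin{lemma}\label{minvel}
Let $B(\kappa)$, $\Psi(\kappa)$, $\tilde\Psi(\kappa)$, $\kappa\in\R$, be self-adjoint operators which commute for each $\kappa$ and are bounded with all their derivatives. Assume that $\tilde\Psi\Psi=\Psi$ and $\tilde\Psi B'\tilde\Psi\ge4\theta\tilde\Psi^2$, with $\theta>0$. Let $X=i\partial_\kappa$. Then for all $a\in\R$ and $s>0$,
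\[
\|\one_{X\le a+\theta s}\,e^{-isB}\Psi\,\one_{X\ge a}\|\le C_Ns^{-N},
\]
where $C_N$ depends only on $N$, $\theta$ and the bounds on the operators and their derivatives.
\end{lemma}

\begin{proof}
By translation invariance, take $a=0$. Let $f>0$ be smooth, equal to $|x|^N$ for $x\le-1$ and to $1/x$ for $x\ge1$, and let $F(x)=\int_x^\infty f^2$. For a small $h>0$, put $f_s=f(h(X-2\theta s))$ and $F_s=F(h(X-2\theta s))$. Both $f$ and $F^{1/2}$ are order functions, and all derivatives of $F$ of positive order are $O(f^2)$. The calculus with operator-valued symbols and parameter $h$ therefore gives
\[
i[B,F_s]=-hf_s(B'+O(h))f_s,\qquad [f_s,\tilde\Psi]=O(h)f_s ,
\]
where $O(h)$ stands for operators of norm at most $Ch$.

Let $u=e^{-isB}\Psi u_0$, where $u_0$ is normalized and has compact spectral support for $X$ in $[0,\infty)$. Since $u=\tilde\Psi u$, we have $f_su=\tilde\Psi f_su+O(h)f_su$. Thus
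\[
\frac d{ds}\langle F_su,u\rangle\le h(2\theta-4\theta+Ch)\|f_su\|^2\le0
\]
for $h$ small and fixed. At $s=0$ the quantity $\langle F_su,u\rangle$ is bounded, because $F_0^{1/2}\Psi F_0^{-1/2}$ is bounded and $F$ is bounded on $[0,\infty)$. On $\{X\le\theta s\}$ we have $F_s\ge cs^{2N}$, and the lemma follows.
\end{proof}

\end{document}
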